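\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\tS}{\widetilde S}
\newcommand{\Atlas}{{\sf Atlas}}

\begin{document}
\title{Common Zeros of Characters of Equal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two non-linear irreducible complex characters of the same degree of a finite group have a common zero. The same holds for any two characters of equal degree greater than one that are induced from irreducible characters of subgroups. This extends Burnside's theorem to pairs of characters, and it contains the recent theorem on derangements in permutation groups with two orbits of equal length.
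\end{abstract}
\maketitle

\section{Introduction}

This article concerns the zeros shared by two characters of a finite group. By Burnside's theorem every non-linear irreducible character has a zero, and by Malle, Navarro and Olsson \cite{MNO} some zero has prime power order. The study of common zeros was begun by Hung, Moret\'o and Morotti \cite{HMM} (see also \cite{LMPST}). They treated the symmetric groups, and they compared having a common zero with having degrees that are not coprime. A common divisor of the degrees is not enough in general. As far as we know, the basic remaining case has been open:

\begin{problem}\label{prob}
Do two non-linear irreducible characters of the same degree of a finite group always have a common zero?
\end{problem}

There is an analogue for permutation groups. Ellis and Harper \cite{EH} conjectured that a group with exactly two orbits, of the same length greater than one, contains a derangement. This was proved by Anzanello and Eberhard \cite{AE}. We treat both situations together.

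A \emph{pair} in a finite group $G$ is $P=(H,\alpha)$, where $H\le G$ and $\alpha$ is an irreducible projective character of $H$. Its \emph{degree} is $d(P)=|G:H|\alpha(1)$. An element $g\in G$ is a \emph{zero} of $P$ if $\alpha$ vanishes on $g^G\cap H$; this includes the case where $g$ is a derangement on $G/H$. For pairs $P=(H,\alpha)$ and $Q=(K,\beta)$ in a simple group $S$, we say that $(\star)$ holds if:
\begin{itemize}
\item[(i)] $P$ and $Q$ have no common zero;
\item[(ii)] whenever a $p$-element is a zero of $Q$ and fixes exactly one point of $S/H$, we have $d(Q)_p\le\alpha(1)_p$; and likewise with $P$ and $Q$ interchanged.
\end{itemize}
Here $n_p$ is the $p$-part of $n$. Most of our work goes into the following result.

\begin{theorem}\label{simple}
If $(\star)$ holds for pairs $P$ and $Q$ in a finite simple group, then $d(P)=d(Q)=1$.
\end{theorem}

From it we deduce our main theorem.

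\begin{theorem}\label{main}
Let $H$ and $K$ be subgroups of a finite group $G$, and let $\alpha\in\Irr(H)$ and $\beta\in\Irr(K)$ satisfy $\alpha^G(1)=\beta^G(1)>1$. Then there is $g\in G$ such that $\alpha$ vanishes on $g^G\cap H$ and $\beta$ vanishes on $g^G\cap K$.
\end{theorem}

The case $\alpha=1_H$, $\beta=1_K$ is the Ellis--Harper conjecture, and so is due to \cite{AE}. The case $H=K=G$ solves Problem \ref{prob}:

\begin{corollary}[Burnside's theorem for two characters]\label{cor}
Any two non-linear irreducible characters of the same degree of a finite group have a common zero.
\end{corollary}

For instance, if $|G:N|=2$ and $\chi\in\Irr(G)$ lies over a non-linear irreducible character of $N$, then $\chi$ has a zero in $N$. By Chebotarev's theorem, two irreducible Artin representations of a number field of the same dimension greater than one both have Frobenius trace zero on a set of primes of positive density.

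Corollary \ref{cor} fails for three characters. Let $V=\mathbb F_3^3$ and let $E$ be the group of diagonal matrices of determinant $1$. The group $V\rtimes E$ has three characters of degree $2$ that vanish precisely off its three subgroups of index $2$, and these subgroups cover it.

Nor is it enough that one degree divides the other. Let $\SL_2(3)$ act on $V$ through $E\rtimes C_3\cong A_4$. A faithful character of degree $2$ of $\SL_2(3)$, inflated to $V\rtimes\SL_2(3)$, vanishes only over the elements of order $4$. A coordinate character of $V$, extended trivially to $V\rtimes C_4$, induces an irreducible character of degree $6$ whose values on those elements are $2$ and $-1$.

The proof uses the classification of finite simple groups. Averaging over a coset, and the use of the normal $2$-coverings found in \cite{BSW}, appear for permutation characters in \cite{EH}. The use of two maximal tori goes back to \cite{MSW,MNO}.

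\section{Preliminaries}

For a non-abelian simple group $S$ we identify the irreducible projective characters of $S$ with $\Irr(\tS)$, where $\tS$ is the universal cover. Whether such a character vanishes at an element depends only on the image of that element in $S$. We call it \emph{ordinary} if it is trivial on $Z(\tS)$. Notation, and statements about individual small groups, are taken from the \Atlas{} \cite{Atlas}. We write $\ell(e)$ for a Zsigmondy prime divisor of $q^e-1$, and $\St$ for the Steinberg character.

\begin{lemma}\label{vanish}
Let $\alpha$ be an irreducible projective character of $H$, let $g\in H$ and let $p$ be a prime.
\begin{itemize}
\item[(a)] If $g$ is a $p$-element and $\alpha(g)=0$, then $p\mid\alpha(1)$.
\item[(b)] If $\alpha(1)_p=|H|_p$ (``defect zero'') and $g$ is $p$-singular, then $\alpha(g)=0$.
\item[(c)] If $p\mid\alpha(1)$ and the $p$-part of $g$ generates a Sylow $p$-subgroup, then $\alpha(g)=0$.
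\item[(d)] If $(\alpha(1)_p/|g^H|_p)^2>|C_H(g)|$, then $\alpha(g)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $\alpha$ as a character of a finite central extension of $H$. Part (a) is the usual congruence, and (b) is the Brauer--Nesbitt theorem for twisted group algebras. In (c) the extension may be taken by a $p'$-group. Characters in blocks with cyclic defect groups have height zero, so the defect group of $\alpha$ is not a Sylow subgroup, and Brauer's second main theorem applies.

For (d), suppose $\alpha(g)\ne0$. Then $|g^H|\alpha(g)/\alpha(1)$ is an algebraic integer, so $\alpha(g)$ is divisible by $\alpha(1)_p/|g^H|_p$. But every Galois conjugate of $\alpha(g)$ has absolute value at most $|C_H(g)|^{1/2}$, a contradiction.
\end{proof}

We call an integer $d$ \emph{decisive} for $S$ if there are a prime $p$ and a $p$-element $g\in S$ such that every $\beta\in\Irr(\tS)$ with $d_p\mid\beta(1)$ vanishes at $g$. By Lemma \ref{vanish}, this holds if $d_p=|S|_p>1$. It also holds if $d$ is divisible by a prime for which $S$ has non-trivial cyclic Sylow subgroups.

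\begin{lemma}\label{star}
Suppose that $(\star)$ holds for $P=(H,\alpha)$ and $Q=(K,\beta)$.
\begin{itemize}
\item[(a)] If $p\mid d(Q)$ and $R$ is a cyclic Sylow $p$-subgroup of $S$, then $N_S(R)\not\le H$.
\item[(b)] If $p\nmid|K|$, then no non-trivial $p$-element fixes exactly one point of $S/H$.
\item[(c)] If $H=K=S$, then neither $\alpha(1)$ nor $\beta(1)$ is decisive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A generator $g$ of $R$ is a zero of $Q$ by Lemma \ref{vanish}(c). If $N_S(R)\le H$, then $g$ fixes exactly one point of $S/H$ by Sylow's theorem. So $p\mid\alpha(1)$, and $g$ is also a zero of $P$.

(b) Such an element is a zero of $Q$ and forces $\alpha(1)_p\ge|S|_p$. It is then a zero of $P$ by Lemma \ref{vanish}(b).

(c) If $p$ and $g$ show that $\beta(1)$ is decisive, then $\beta(g)=0$. Hence $\beta(1)_p\mid\alpha(1)$ and $\alpha(g)=0$.
\end{proof}

We need the following two classification results.

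\begin{theorem}[Blau \cite{Bl}]\label{blau}
Let $z\in Z(\tS)$. Then some $x\in\tS$ is conjugate to $xz$, unless either $S=L_3(4)$ and $z$ has order $2$ or $4$, or $z$ has order $6$ or $12$ and $S$ is one of $A_6$, $A_7$, $M_{22}$, $Fi_{22}$, $L_3(4)$, $U_4(3)$, $U_6(2)$, ${}^2E_6(2)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 5 and Table 10.7]{LPS}}]\label{lps}
Let $H<S$ be such that every prime divisor of $|S|$ divides $|H|$. Up to an automorphism of $S$, one of the following holds:
\begin{itemize}
\item[(1)] $S=A_n$ and $A_k\trianglelefteq H\le S_k\times S_{n-k}$, where $n/2<k<n$;
\item[(2)] $S=\Omega_{2m+1}(q)$ with $m$ even, and $\Omega_{2m}^-(q)\trianglelefteq H$ (here $S\cong\Sp_{2m}(q)$ if $q$ is even);
\item[(3)] $S=P\Omega^+_{2m}(q)$ with $m\ge4$ even, and $H=\Omega_{2m-1}(q)$;
\item[(4)] $S=L_6(2)$ and $H$ is $L_5(2)$ or $2^5{:}L_5(2)$;
\item[(5)] $S=U_4(2)$ and $H$ lies in $S_6$ or $2^4{:}A_5$, or $S=\Sp_6(2)$ and $H\le S_8$;
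\item[(6)] $S=\Omega_8^+(2)$ and $|H|_5=5$;
\item[(7)] $H\le H^*$, where $(S,H^*)$ is in Table 3 below.
\end{itemize}
\end{theorem}

The next lemma uses the elements introduced in \cite[\S4]{MNO}.

\begin{lemma}\label{padic}
Let $n\ge5$, let $p\le n$ be an odd prime, and let $n=\sum a_ip^i$ with $0\le a_i<p$. Let $w_p\in S=A_n$ have $a_i$ cycles of length $p^i$ for each $i$. Then every $\beta\in\Irr(\tS)$ with $p\mid\beta(1)$ vanishes at $w_p$.
\end{lemma}

\begin{proof}
Suppose first that $n\in\{6,7\}$ and that the central character of $\beta$ has order divisible by $3$. For $p\geq5$ use Lemma \ref{vanish}(c). For $p=3$ use the fact that the Sylow $3$-subgroups of $\tS$ are extraspecial.

Otherwise $\beta$ lies under a character of $S_n$ or of its double cover, labelled by a partition or strict partition $\lambda$. Suppose $\beta(w_p)\ne0$. Then either that character is non-zero at $w_p$, or $\beta$ is a spin character and $\lambda$ is the cycle type of $w_p$. By the rules of Murnaghan--Nakayama and Morris \cite{Ol}, we can reduce $\lambda$ to the empty partition by removing hooks (bars) whose lengths are the cycle lengths of $w_p$, in decreasing order. So $\lambda$ has $\lfloor n/p^i\rfloor$ hooks (bars) of length divisible by $p^i$ for each $i\geq1$. The hook (bar) formula gives $p\nmid\beta(1)$.
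\end{proof}

Now let $S$ be classical and let $G$ be the corresponding simply connected group. We label the maximal tori of $G$ by cycle types, which are signed in types $B$, $C$ and $D$: a cycle $a^\pm$ contributes a factor $q^a\mp1$.

\begin{center}
Table 1. Tori and primes for classical groups\\[2pt]
\begin{tabular}{|l|c|c|c|}\hline
$G$&$T_1$&$\ell$&$T_2$\\\hline
$\SL_n(q)$, $n\ge3$&$(n)$&$\ell(n)$&$(n-1,1)$\\
$\SU_n(q)$, $n\ge3$&$(n)$&$\ell(n')$&$(n-1,1)$\\
$B_n,C_n$, $n\ge3$&$(n^-)$&$\ell(2n)$&$((n-1)^-,1^-)$\\
${}^2D_n$, $n\ge4$&$(n^-)$&$\ell(2n)$&$((n-1)^-,1^+)$\\
$D_n$, $n\ge5$ odd&$(n^+)$&$\ell(n)$&$((n-1)^-,1^-)$\\
$D_n$, $n\ge4$ even&$((n-1)^+,1^+)$&$\ell(n-1)$&$((n-1)^-,1^-)$\\\hline
\end{tabular}
\end{center}

Here $n'$ is $2n$, $n$ or $n/2$ according as $n$ is odd, $0\bmod4$ or $2\bmod4$. We exclude $\Sp_6(2)$ and make three further conventions.
\begin{itemize}
\item For $\SL_6(2)$ we interchange the two tori and take $\ell=31$.
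\item For $\SL_2(q)$, $q\ge4$, we take an odd prime $\ell\mid q^2-1$, and $T_2$ is the maximal torus of order prime to $\ell$.
\item For $\Sp_4(q)$, $q\ge4$, we take $\ell=\ell(4)$ and $T_2=(2^+)$.
\end{itemize}
In every case the Sylow $\ell$-subgroups are cyclic and $T_2$ contains regular elements.

\begin{lemma}\label{tori}
Let $\beta\in\Irr(G)$ have degree prime to $\ell$ and be non-zero at some regular element of $T_2$. Then $\beta$ is $1_G$ or $\St$, or one of the following holds:
\begin{itemize}
\item[(a)] $G$ has type $B_n$ or $C_n$, $n\geq3$, and $\beta(1)=q^c(q^n-1)(q^{n-1}-1)/(2(q+1))$ for some $c$;
\item[(b)] $G$ has type $D_n$, $n$ even, and $\beta(1)=q^c(q^n-1)(q^{n-2}+1)/(q^2-1)$ for some $c$.
\end{itemize}
In (a), $\beta$ has defect zero for $\ell(e)$, where $e\in\{n,n-1\}$ is odd. In (b), it has defect zero for $\ell(2n-4)$.
\end{lemma}

\begin{proof}
For $\SL_2(q)$ and $\Sp_4(q)$ this is read from the character tables \cite{Sr,En}. In the other cases $T_1$ contains a regular $\ell$-element, at which $\beta$ is non-zero. Let $\beta$ lie in the Lusztig series of $s\in G^*$. By \cite[Lemma 3.2]{GM}, the connected centralizer of $s$ has maximal tori of both types. If $\Psi$ is its root system, then the types of its maximal tori are the types of the elements of one coset $W(\Psi)w$.

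Join two coordinates $i,j$ when some $e_i\pm e_j$ lies in $\Psi$, and call the connected components \emph{blocks}. All elements of the coset permute the blocks in the same way. An $n$-cycle permutes them transitively, while an element with a $1$-cycle fixes one of them. So there is only one block, except perhaps in the last row of Table 1. There the only alternative is that the fixed coordinate is itself a block. The sign of the $1$-cycle would then be constant on the coset, which it is not.

Hence if $s\ne1$, then $G$ is not of type $A$, and $\Psi$ is a proper subsystem of type $A_{n-1}$ or $D_n$. For $A_{n-1}$ the coset is conjugate to $S_n$ or $-S_n$. So either all its cycles are positive, or its negative cycles are exactly those of odd length. For $D_n$ the parity of the number of negative cycles is constant on the coset. None of these cosets contains both of our types, so $\beta$ is unipotent.

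If a unipotent character is non-zero at a regular element of a torus with a positive (negative) cycle of length $a$, then its label has a hook (cohook) of length $a$; see \cite{LM}. The labels with a hook or cohook of length $n$ or $n-1$ are obtained by adding one to a label of rank at most $1$. Comparing the two resulting lists, as in \cite[\S2]{MSW} and \cite[\S3]{LST}, leaves $1_G$, $\St$ and the following symbols:
\begin{align*}
&(\{0,1,n\},\emptyset),\quad(\{0,\dots,n\},\{1,\dots,n-2\})&&\text{for }B_n,\ C_n,\\
&(\{1\},\{n-1\}),\quad(\{0,\dots,n-3,n-1\},\{1,\dots,n-1\})&&\text{for }D_n,\ n\text{ even}.
\end{align*}
These have the stated degrees.
\end{proof}

We end this section with some standard facts.

\begin{lemma}\label{facts}\mbox{}
\begin{itemize}
\item[(a)] In good characteristic $p$, an irreducible character of a finite reductive group whose degree is divisible by $p$ vanishes on the regular unipotent elements \cite{GLL,DLM}.
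\item[(b)] If $S=U_4(2)$ or $\Sp_6(2)$, then every $\beta\in\Irr(\tS)$ with $3\mid\beta(1)$ vanishes on the elements of order $9$.
\item[(c)] A subgroup of $L_3(q)$ or $U_3(q)$ that properly contains a Singer torus $T$ contains $N(T)=T{:}3$ \cite[Tables 8.3--8.6]{BHR}.
\item[(d)] Let $q$ be even and $m\ge2$. The cosets of $O^\epsilon_{2m}(q)$ in $\Sp_{2m}(q)$ correspond to the quadratic forms of type $\epsilon$ with the given polar form. An element without eigenvalue $1$ fixes exactly one form. An element of $O^\epsilon_{2m}(q)$ lies in $\Omega^\epsilon_{2m}(q)$ if and only if its fixed space has even dimension. Finally, $O^\epsilon_{2m}(q)$ contains a unipotent element $u^\epsilon_{2m}$ with a single Jordan block. Its fixed vectors are singular, so all the forms that it fixes have type $\epsilon$.
\end{itemize}
\end{lemma}

\section{Pairs in simple groups}

In this section we prove Theorem \ref{simple}. Until the last subsection, $S$ is non-abelian simple, and $P=(H,\alpha)$ and $Q=(K,\beta)$ have degree greater than $1$. In each proposition we assume $(\star)$ and reach a contradiction. We regard $L_2(4)$, $L_2(9)$ and $L_4(2)$ as alternating groups, and $L_3(2)$ as $L_2(7)$, except in \S\ref{twosub}.

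\subsection{Two characters}
Let $H=K=S$. By Lemma \ref{star}(c), neither degree is decisive.

Suppose that neither character is ordinary. Choose $z\in Z(\tS)$ outside the kernels of both central characters, and of prime power order if their orders are not coprime. If $x$ is conjugate to $xz$, then $\alpha(x)=\beta(x)=0$. So Theorem \ref{blau} leaves the following possibilities:
\begin{itemize}
\item[(I)] one of $\alpha,\beta$ is ordinary;
\item[(II)] $S$ is in the list of Theorem \ref{blau}, one central character has order $3$, and the other has order $2$ or $4$;
\item[(III)] $S=L_3(4)$ and both central characters have even order.
\end{itemize}
In case (III), each character vanishes on at least two of the three classes of elements of order $4$, so there is a common zero. Thus (I) or (II) holds.

\begin{proposition}\label{alt}
If $H=K=S=A_n$, then $(\star)$ fails.
\end{proposition}

\begin{proof}
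By Lemma \ref{padic} both degrees are powers of $2$, so we may assume that $\alpha$ is ordinary. By \cite{BBOO}, an ordinary character of $2$-power degree either has $2$-defect zero, or is the natural character of degree $n-1=2^k$ with $k\ge3$. So $\alpha$ is the natural character, and $\beta$ is either $\alpha$ or a spin character. Both vanish on the cycle type $(2^{k-1},2^{k-1},1)$, since spin characters vanish on cycle types with a repeated even part.
\end{proof}

\begin{proposition}\label{lie}
If $H=K=S$ is of Lie type, then $(\star)$ fails.
\end{proposition}

\begin{proof}
Let $G$ be the simply connected group, or $G=S$ for the Tits group.

First let $S$ be of exceptional type. We claim that every non-trivial irreducible character of $G$ has decisive degree. For ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$, ${}^2F_4$ and the Tits group, the known lists of degrees \cite{Atlas,Chevie} show that every such character has defect zero for some prime or has degree divisible by a prime with cyclic Sylow subgroups. For the other types we follow \cite[\S5]{MNO} and use the primes $\ell(e)$ with $e$ as follows:
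\[F_4:12,8;\quad E_6:9,12,8;\quad{}^2E_6:18,12,8;\quad E_7:18,14,12;\quad E_8:30,24,20.\]
Their Sylow subgroups are cyclic. No centralizer of a non-trivial semisimple element of $G^*$ has order divisible by the first two. So a character of degree prime to all of them is unipotent. By \cite[\S13.9]{Ca} it is $1_G$, $\St$, or one of two characters of $F_4(q)$ of $\ell(3)$-defect zero. This proves the claim. In both (I) and (II) one of $\alpha,\beta$ is a character of $G$, so we are done.

Next let $S$ be classical with $\tS=G$. Then $\ell$ divides neither degree. The non-trivial characters listed in Lemma \ref{tori} have decisive degrees, so $\alpha$ and $\beta$ both vanish on the regular elements of $T_2$.

The classical groups with exceptional multiplier remain. For $L_3(4)$, $U_4(3)$ and $U_6(2)$, the torus $T_2$ has a regular element generating a Sylow subgroup of order $5$, $7$ and $11$, respectively. By Lemma \ref{tori} all non-trivial degrees of $G$ are decisive, which excludes (I) and (II). For $\Omega_7(3)$, $\Omega_8^+(2)$, $U_4(2)$ and $\Sp_6(2)$ we are in case (I). Each non-trivial ordinary character of these groups has defect zero for some prime, apart from the degrees $6,24$ for $U_4(2)$ and $27,216$ for $\Sp_6(2)$. These are decisive by Lemma \ref{facts}(b).
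\end{proof}

\begin{proposition}\label{spor}
If $H=K=S$ is sporadic, then $(\star)$ fails.
\end{proposition}

\begin{proof}
For $S=J_2$, every non-trivial irreducible character of $2{\cdot}J_2$ either has defect zero for $5$ or $7$, or vanishes on the class $8A$. So let $S\ne J_2$.

The faithful irreducible characters of $3{\cdot}M_{22}$ and $2{\cdot}Fi_{22}$ all have defect zero for some prime, which excludes (II). Every non-trivial ordinary irreducible character has defect zero for some prime, except for those in Table 2. In each row, Lemma \ref{vanish}(d) applied to the $p$-element $g$ shows that the degrees are decisive. This excludes (I).
\end{proof}

\begin{center}
Table 2. Characters of sporadic groups with no prime of defect zero\\[2pt]
\begin{tabular}{|c|c|c|c|c|}\hline
$S$&degrees&$p$&$g$&$|C_S(g)|$\\\hline
$M_{12}$&$2^4,\ 2^4{\cdot}3^2$&2&$4A$&32\\
$J_3$&$2^2{\cdot}3^4$&3&$3B$&243\\
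$HS$&$2^7{\cdot}5^2$&2&$4B$&256\\
$He$&$2^7{\cdot}15,\ 2^7{\cdot}7^2$&2&$4C$&256\\
$Ru$&$2^{12}{\cdot}5^2$&2&$2A$&245760\\
$Suz$&$2^{10}{\cdot}3^5$&2&$4B$&3072\\
$Co_3$&$2^7{\cdot}3^6$&3&$3A$&349920\\
$HN$&$2^{10}{\cdot}5^5$&5&$5B$&500000\\
$Co_1$&$2^{18}{\cdot}3^6$&2&$2C$&389283840\\\hline
\end{tabular}
\end{center}

\subsection{A character and a proper subgroup}
Let $H<K=S$. Derangements here are derangements on $S/H$. Condition $(\star)$ gives:
\begin{itemize}
\item[(A)] $\beta$ vanishes at no derangement;
\item[(B)] if some $p$-element is a derangement, then $p$ divides $|S:H|$ and $|S:H|_p$ divides $\beta(1)$.
\end{itemize}
By Lemma \ref{star}(b), every prime divisor of $|S|$ divides $|H|$. So Theorem \ref{lps} applies.

\begin{proposition}
If $H<K=S$ is as in Theorem \ref{lps}(1), then $(\star)$ fails.
\end{proposition}

\begin{proof}
By (A), (B) and Lemma \ref{padic}, no $w_p$ is a derangement. So $w_p$ fixes a $k$-set, and $p\nmid\binom nk$ by Lucas's theorem. Thus $\binom nk$ is a power of $2$. Since a prime power dividing $\binom nk$ is at most $n$, we get $k=n-1$ and $n=2^a\ge8$.

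The cycle type $(n/2,n/2)$ is a derangement. So $n\mid\beta(1)$, and $\beta$ is not a spin character. Let $\beta$ lie under $\chi^\lambda\in\Irr(S_n)$. By (A), $\chi^\lambda$ is non-zero on the types $(n-j,j)$ for $j=2,3,4$.

If $\lambda$ is a hook, then $j=2$ forces $\chi^\lambda(1)\in\{1,n-1\}$, which is impossible. Otherwise $\lambda$ has Frobenius coordinates $(a_1,a_2\,|\,b_1,b_2)$. By Giambelli's formula, each $\{j,n-j\}$ equals $\{a_1+b_1+1,a_2+b_2+1\}$ or $\{a_1+b_2+1,a_2+b_1+1\}$. This cannot hold for all three values of $j$.
\end{proof}

\begin{proposition}
If $H<K=S$ is as in Theorem \ref{lps}(2)--(4) and $S\ne\Omega_8^+(2)$, then $(\star)$ fails.
\end{proposition}

\begin{proof}
Here $\tS$ is the simply connected group. Suppose that $q$ is odd. Then $H$ fixes a non-singular point of the natural module. In (2), a regular unipotent element fixes no such point. In (3), a regular unipotent element in the stabilizer of a point of the other type fixes no point of the type fixed by $H$. Thus a regular unipotent element is a derangement, and (A), (B) contradict Lemma \ref{facts}(a). So $q$ is even.

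\emph{Case (2).} The element $u^+_{2m}$ is a derangement. Hence $\beta\ne\St$ and $q^m/2$ divides $\beta(1)$. If $m=2$, so that $q\geq4$, there is no such character \cite{En}.

Let $m\ge4$ and $\ell=\ell(m-1)$. A generator $r$ of a Sylow $\ell$-subgroup $R$ has a non-degenerate plane as its fixed space. We claim that $\ell\nmid\beta(1)$. If $q\ge4$, multiply $r$ by an element of order $q-1$ on this plane. If $q=2$ and $H=\Omega^-_{2m}(2)$, multiply it by a transvection on the plane. By Lemma \ref{facts}(d) the product is a derangement, and Lemma \ref{vanish}(c) gives the claim. If $q=2$ and $H=O^-_{2m}(2)$, then $r$ fixes exactly one form of minus type. So $N_S(R)$ lies in a conjugate of $H$, and Lemma \ref{star}(a) gives the claim.

The regular elements of the tori $(m^+)$ and $((m-1)^-,1^-)$ are derangements, so $\beta$ is non-zero on them. Let $\beta$ lie in the series of $s$. As $q$ is even, the centralizer of $s$ is a Levi subgroup. The proof of Lemma \ref{tori} shows that $s=1$ or that this centralizer is $\GU_m(q)$. The latter has order prime to $\ell$, which would give $\ell\mid\beta(1)$. So $\beta$ is unipotent. Its symbol has an $m$-hook and an $(m-1)$-cohook, and by the degree formula it also has an $(m-1)$-hook. The symbols with an $m$-hook are
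\begin{align*}
I_k&=(\{1,\dots,k,m\},\{0,\dots,k-1\})&&(0\le k<m),\\
J_k&=(\{0,\dots,k\},\{1,\dots,k-1,m\})&&(1\le k\le m).
\end{align*}
Only $I_0$, $I_{m-1}$, $J_1$ and $J_m$ have an $(m-1)$-hook. Of these, only $I_0$ and $J_m$ have an $(m-1)$-cohook. They label $1_S$ and $\St$, a contradiction.

\emph{Case (3).} Elements without eigenvalue $1$ are derangements. A generator $r$ of a Sylow $\ell(m-1)$-subgroup has a hyperbolic plane as its fixed space. If $q\ge4$, we obtain a derangement from $r$ as above. If $q=2$, then $r$ fixes exactly one non-singular vector. In both cases $\ell(m-1)\nmid\beta(1)$.

Some regular element of $T_2$ is a derangement. So by Lemma \ref{tori}, $\beta$ has defect zero for $2$ or for $\ell(2m-4)$. But there are elements without eigenvalue $1$ of even order in $\GL_m(q)$, and of order divisible by $\ell(2m-4)$ in the torus $((m-2)^-,2^-)$. This contradicts (A).

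\emph{Case (4).} Here $H$ contains the normalizer $31{:}5$ of a Sylow $31$-subgroup, so $31\nmid\beta(1)$. A Singer cycle is a derangement, so $\beta=\St$ by Lemma \ref{tori}. An element of order $6$ without eigenvalue $1$ now contradicts (A).
\end{proof}

\begin{center}
Table 3. The remaining cases of Theorem \ref{lps}\\[2pt]
\begin{tabular}{|c|c|c|c|}\hline
$S$&$H^*$&$e$&degrees of $\tS$ divisible by $e$\\\hline
$U_3(3)$&$L_2(7)$&36&none\\
$U_3(5)$&$A_7$&50&none\\
$U_4(3)$&$L_3(4)$, $A_7$&162&none\\
$U_5(2)$&$L_2(11)$&20736&none\\
$U_6(2)$&$M_{22}$&20736&none\\
$\PSp_4(7)$&$A_7$&54880&none\\
$G_2(3)$&$L_2(13)$&3888&none\\
$McL$&$M_{22}$&2025&none\\
$Co_3$&$M_{23}$&48600&none\\
$Co_2$&$M_{23}$&4147200&none\\
${}^2F_4(2)'$&$L_2(25)$&256&2048\\
$M_{11}$&$L_2(11)$&4&16, 44\\
$M_{12}$&$M_{11}$, $L_2(11)$&12&12, 120, 144\\
$HS$&$M_{22}$&100&1000, 3200\\
$M_{24}$&$M_{23}$&24&3312, 5544\\\hline
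\end{tabular}
\end{center}

\begin{proposition}
If $H<K=S$ is as in Theorem \ref{lps}(5)--(7), then $(\star)$ fails.
\end{proposition}

\begin{proof}
In (5) the elements of order $9$ are derangements, and (A), (B) contradict Lemma \ref{facts}(b).

In (6), which includes (3) for $\Omega_8^+(2)$, there are three classes of subgroups of order $5$, and $H$ meets only one of them. So $5\mid\beta(1)$. Since $|S|_5=25$, the $5$-block of $\beta$ has defect at most $1$. Thus $\beta$ vanishes on at least two of the three classes, contrary to (A).

In (7), the number $e$ divides $|S:H^*|$, and for each prime $p\mid e$ some class of $p$-elements misses $H^*$. Hence $e\mid\beta(1)$. For $M_{24}$ we have $H=M_{23}\ge23{:}11$, so Lemma \ref{star}(a) excludes the degree $3312=23\cdot144$. The character of degree $5544$ vanishes on the elements of order $21$, which are derangements. The character of degree $1000$ of $2{\cdot}HS$ has $5$-defect zero. The other characters in Table 3 vanish on all elements of order $8$, and in each case some of these are derangements.
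\end{proof}

\subsection{Two proper subgroups}\label{twosub}
Let $H$ and $K$ be proper. By (i), every element of $S$ has a conjugate in $H$ or in $K$. Take maximal subgroups $H^*\ge H$ and $K^*\ge K$. Bubboloni, Spiga and Weigel \cite[Theorem 1.5 and its tables]{BSW} determined all such triples $(S,H^*,K^*)$. Up to interchanging $H$ and $K$ and applying an automorphism, they are the rows of Table 4 and the eight cases in the proof of Proposition \ref{rest}.

\begin{center}
Table 4. Coverings with a self-centralizing cyclic subgroup $T\le K^*$\\[2pt]
\begin{tabular}{|c|c|c|c|}\hline
$S$&$H^*$&$K^*$&$|T|$\\\hline
$L_2(q)$, $q\geq4$ even&Borel, $D_{2(q-1)}$&$D_{2(q+1)}$&$q+1$\\
$L_3(q)$&parabolic&$T{:}3$ ($L_2(7)$ if $q=4$)&$\frac{q^2+q+1}{(3,q-1)}$\\
$U_3(q)$, $q=3^f>3$&$\GU_2(q)$&$T{:}3$&$q^2-q+1$\\
$U_3(3)$&$\GU_2(3)$, Borel&$L_2(7)$&7\\
$U_3(5)$&Borel&$A_7$&7\\
$U_4(3)$&$3^{1+4}{:}4S_4$&$A_7$, $L_3(4)$&7\\
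$A_6$&$S_4$, $3^2{:}4$&$A_5$&5\\
$A_7$&$S_5$&$L_2(7)$&7\\
$M_{11}$&$2{\cdot}S_4$, $M_9{:}2$, $M_{10}$&$L_2(11)$&11\\\hline
\end{tabular}
\end{center}

\begin{proposition}
If $(S,H^*,K^*)$ is in Table 4, then $(\star)$ fails.
\end{proposition}

\begin{proof}
The orders of $T$ and $H^*$ are coprime, so we may assume $T\le K$. Every subgroup of $K^*$ that properly contains $T$ contains $N_S(T)$, which is the normalizer of a cyclic Sylow subgroup. So $K=T$ by Lemma \ref{star}(a). Hence $H$ meets every class of elements of order prime to $|T|$. This excludes the following rows:
\begin{itemize}
\item in $U_3(q)$, the subgroup $\GU_2(q)$ has no regular unipotent element, and a Borel subgroup has no regular semisimple element of order dividing $q+1$;
\item in $U_4(3)$, the subgroup $H^*$ has no element of order $5$;
\item in $A_7$, it has no element of cycle type $(3,3,1)$;
\item in $M_{11}$, it does not have elements of both orders $5$ and $6$.
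\end{itemize}

For $A_6$ we get $H=3^2{:}4$, and an element of order $3$ contradicts Lemma \ref{star}(b). For $L_2(q)$, the group $H$ has elements of orders $2$ and $q-1$, so $H=H^*$. A Borel subgroup contradicts Lemma \ref{star}(b) with $p=2$, and $D_{2(q-1)}$ contradicts Lemma \ref{star}(a).

Finally let $S=L_3(q)$, in characteristic $p$. Then $H$ contains a regular unipotent element $u$ and a cyclic torus $T'$ of order $(q^2-1)/(3,q-1)$. The image $\overline H$ of $H$ in the quotient $\mathrm{PGL}_2(q)$ of $H^*$ contains $C_{q+1}$ and an element of order $p$.

If $q$ is even, then $\overline H\ge D_{2(q+1)}$. By the Frattini argument $H$ contains $T'{:}2$, the normalizer of a cyclic Sylow subgroup for a prime dividing $q+1$. This contradicts Lemma \ref{star}(a).

If $q$ is odd, then $\overline H=\mathrm{PGL}_2(q)$. The torus $T'$ is irreducible on $O_p(H^*)$ and contains an involution inverting it. If $H\cap O_p(H^*)=1$, this involution would commute with $u$, which is impossible. So $H=H^*$, and $u$ contradicts Lemma \ref{star}(b).
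\end{proof}

\begin{proposition}\label{rest}
For all other triples $(S,H^*,K^*)$, condition $(\star)$ fails.
\end{proposition}

\begin{proof}
In each case $R$ denotes a cyclic Sylow $\ell$-subgroup, for a prime $\ell$ that does not divide the order of one of $H^*,K^*$. By Lemma \ref{star}(a), it suffices to show that $H$ or $K$ contains $N_S(R)$.

\smallskip
(1) \emph{$S=L_2(q)$, $q=p^f\ge11$ odd, $H^*$ a Borel subgroup, $K^*=D_{q+1}$.} The group $H$ has elements of orders $p$ and $(q-1)/2$, so $H=H^*$. An element of order $p$ contradicts Lemma \ref{star}(b).

\smallskip
(2) \emph{$S=L_4^\epsilon(q)\ne U_4(2)$. If $\epsilon=+$, then $H^*$ fixes a point and $K^*$ has type $\Gamma\mathrm L_2(q^2)$. If $\epsilon=-$, then $H^*$ fixes a non-singular point and $K^*$ fixes a totally singular $2$-space.}

We work in $\SL_4^\epsilon(q)$ and take $\ell=\ell(3)$ or $\ell(6)$, respectively. Then $H$ contains a Singer cycle $T$ of $\GL_3^\epsilon(q)$. If the image of $H$ in $\GL_3^\epsilon(q)$ is larger than $T$, then $H\ge T{:}3=N(R)$ by Lemma \ref{facts}(c) and the Frattini argument. So we may assume that the image is $T$.

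Let $x$ be the direct sum of a unipotent Jordan block of size $2$ and an element with eigenvalues $\mu^{\pm1}$ of order $q+1$. Its eigenvalues show that $x$ has no conjugate in $H$. If $\epsilon=-$, then $x$ fixes no totally singular $2$-space. If $\epsilon=+$, then $x$ is not $\mathbb F_{q^2}$-linear, as its fixed space has dimension $1$. Nor is it semilinear, as its characteristic polynomial is not in $\mathbb F_q[t^2]$. So $x$ has no conjugate in $K$ either, a contradiction.

\smallskip
(3) \emph{$S=\Sp_{2m}(q)$, $q$ even, $m\geq2$, $(m,q)\neq(2,2)$, $H^*=O^+_{2m}(q)$, $K^*=O^-_{2m}(q)$.}

For $\Sp_6(2)$, the subgroup $H\le S_8$ contains $u_6^+$ and elements of orders $7$ and $15$. So $H=S_8\ge N_S(R)$ with $\ell=7$.

Otherwise take $\ell=\ell(2m)$. Then $N_S(R)\le K^*$, so it suffices to show that $K=K^*$. We know that $K$ has an element of order $q^m+1$. If $m=2$, then $K$ also contains $u_4^-$ and an element of order $q^2-1$, so $K=L_2(q^2).2=K^*$.

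Let $m\ge3$, and let $z\in\Omega_2^-(q)$ have order $q+1$. The element $u^+_{2m-2}\perp z$ fixes only forms of minus type. So $K$ contains a conjugate $y$ of its $2$-part, which has Jordan blocks of sizes $2m-2,1,1$.

Suppose $K\not\ge\Omega^-_{2m}(q)$. By \cite{Be}, every maximal subgroup of $\Omega^-_{2m}(q)$ with an element of order $q^m+1$ is of field extension type. So the $\ell$-elements of $K$ generate an irreducible normal subgroup that is not absolutely irreducible. Hence $K\le\Gamma\mathrm L_{2m/b}(q^b)$ for a prime $b$. A unipotent element of this group has all block multiplicities divisible by $b$ if it is linear, and all block sizes even otherwise. The element $y$ has neither property. Thus $K\ge\Omega^-_{2m}(q)$. The fixed space of $y$ has dimension $3$, so $K=K^*$.

\smallskip
(4) \emph{$S=\PSp_6(q)$, $q=3^f$, $H^*$ of type $\Sp_2\perp\Sp_4$, $K^*=L_2(q^3){:}3$.} The group $K$ has elements of orders $(q^3\pm1)/2$, and a regular unipotent element, of order $9$. So $K=K^*\ge N_S(R)$ with $\ell=\ell(6)$.

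\smallskip
(5) \emph{$S=G_2(q)$, $q\ge4$ even, with subgroups $\SL_3^\epsilon(q).2$ for $\epsilon=\pm$.} Let $X\in\{H,K\}$ contain an element of order $8$, and say $X\le\SL_3^\epsilon(q).2$. Take $\ell=\ell(3)$ or $\ell(6)$ accordingly. Then $X\not\le\SL^\epsilon_3(q)$, and $X\cap\SL_3^\epsilon(q)$ contains a Singer torus $T$ and an element of order $4$. Lemma \ref{facts}(c) and the Frattini argument give $X\ge T{:}6=N_S(R)$.

\smallskip
(6) \emph{$S=F_4(q)$, $q=3^f$, $H^*={}^3D_4(q).3$, $K^*=\mathrm{Spin}_9(q)$.} A regular unipotent element has order $27$, so it lies in neither $K^*$ nor ${}^3D_4(q)$. Hence $H\not\le{}^3D_4(q)$, and $H\cap{}^3D_4(q)$ has elements of orders $9$ and $q^4-q^2+1$. The only maximal subgroup of ${}^3D_4(q)$ with an element of the latter order is $(q^4-q^2+1){:}4$ \cite{Kl}. So $H=H^*\ge N_S(R)$ with $\ell=\ell(12)$.

\smallskip
(7) \emph{$S=U_4(2)$, $H^*=3^{1+2}{:}\SL_2(3)$, $K^*=S_6$ or $2^4{:}A_5$.} The subgroup $H^*$ misses one class of involutions, so $K$ has elements of orders $5$ and $6$. If $K\le S_6$, then $K\ge S_5\ge5{:}4=N_S(R)$.

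Let $K\le2^4{:}A_5$. Then $H$ has elements of orders $9$ and $12$, which forces $H=H^*$. An element of order $9$ is a zero of $Q$ and fixes exactly one point of $S/H$. So (ii) gives $\alpha(1)\ge27$, whereas $\alpha(1)^2\le|H|=648$.

\smallskip
(8) \emph{$S={}^2F_4(2)'$, $H^*=J{:}5{:}4$ with $|J|=2^9$, $K^*=L_3(3){:}2$ or $L_2(25)$.} The group $K$ has elements of orders $12$ and $13$. If $K\le L_3(3){:}2$, then $K=K^*\ge13{:}6=N_S(R)$.

Let $K\le L_2(25)$. Then $H$ has an element of order $10$ and an element $g$ of order $16$. By \cite{Pa}, $\Phi(J)$ is elementary abelian, and an element of order $5$ is irreducible on $J/\Phi(J)$. So $g^4\in J\setminus\Phi(J)$ and $g$ has order $4$ modulo $J$, whence $H=H^*$. This is an involution centralizer and $C_S(g)=\langle g\rangle$, so $g$ fixes exactly one point of $S/H$. Now (ii) gives $\alpha(1)\ge2^8$, whereas $\alpha(1)^2\le|H|=10240$.
\end{proof}

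\subsection{Proof of Theorem \ref{simple}}
Suppose that $d(Q)>1=d(P)$, so that $H=S$ and $\alpha(1)=1$. Then $Q$ has a zero that is a $p$-element for some prime $p$. This follows from the theorem of Fein, Kantor and Schacher \cite{FKS} if $K<S$, and from \cite{MNO} if $K=S$. Then $p\mid d(Q)$, contrary to (ii).

So suppose that both degrees exceed $1$. If $S$ has prime order, then $H=K=1$ and a generator is a common zero. Otherwise one of the propositions above applies. \qed

\section{Finite groups with two characters of the same degree}

We can now prove the main theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $G$ be a counterexample of minimal order, and put $n=\alpha^G(1)=\beta^G(1)$. Let $M$ be a maximal normal subgroup of $G$, let $S=G/M$, and use bars for images in $S$.

Let $\theta$ be an irreducible constituent of $\alpha_{H\cap M}$. Replacing $(H,\alpha)$ by its Clifford correspondent over $\theta$ preserves the degree and creates no new zeros. So we may assume that $\theta$ is $H$-invariant. By \cite[Chapter 11]{Is},
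\[\alpha(h)=\overline\alpha(\overline h)\,\widehat\theta(h)\qquad(h\in H),\]
where $\widehat\theta$ is a projective character of $H$ extending $\theta$, and $\overline\alpha$ is an irreducible projective character of $\overline H$. Put $P=(\overline H,\overline\alpha)$. Then
\begin{equation}\label{deg}
n=d(P)\,|HM:H|\,\theta(1).
\end{equation}
Every element lying over a zero of $P$ is a zero of $(H,\alpha)$. Define $Q=(\overline K,\overline\beta)$ in the same way. Then $P$ and $Q$ satisfy (i).

We show that they satisfy (ii). Let $\overline g=gM$ be a $p$-element that is a zero of $Q$ and fixes exactly one point of $S/\overline H$. We may assume $\overline g\in\overline H$. Put $X=HM$. The function $|\widehat\theta|^2$ is the ordinary character afforded by the action of $H$ on the endomorphisms of a module for $\theta$. Let $f=(|\widehat\theta|^2)^X$.

No $x\in gM$ is a zero of $(H,\alpha)$, so some conjugate $x^y\in H$ has $\alpha(x^y)\ne0$. Since $\overline g$ has only one fixed point, $y\in X$. Hence $f(x)>0$ for all $x\in gM$.

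By Mackey's formula $[f_M,1_M]=[\theta,\theta]=1$, and clearly $[f,1_X]\ge1$. So $X$ acts trivially on the one-dimensional space of $M$-fixed vectors, and $f$ has average $1$ on every coset of $M$ in $X$.

Let $Y$ be the set of elements of $X$ whose images generate $\langle\overline g\rangle$. By Galois conjugation, $f$ is positive on $Y$ and $\prod_{x\in Y}f(x)$ is a positive integer. The average of $f$ on $Y$ is $1$, so the inequality of arithmetic and geometric means gives $f=1$ on $Y$. The set $Y$ contains a $p$-element, so $p$ does not divide $f(1)=|HM:H|\theta(1)^2$. Also $|S:\overline H|\equiv1\pmod p$. By \eqref{deg},
\[d(Q)_p\le n_p=\overline\alpha(1)_p.\]
By symmetry, $(\star)$ holds for $P$ and $Q$.

Theorem \ref{simple} now gives $d(P)=d(Q)=1$. Thus $HM=KM=G$, and $\alpha_{H\cap M}$ and $\beta_{K\cap M}$ are irreducible. Both induce characters of $M$ of degree $n$. By minimality, the two restricted pairs have a common zero $x\in M$. Since $G=MH=MK$, it is a common zero of $(H,\alpha)$ and $(K,\beta)$. This contradiction completes the proof.
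\end{proof}

\end{document}
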